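\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{strichartz}{Strichartz Estimates}
\newtheorem*{keywords}{Keywords}
\newtheorem*{MSC}{MSC2020}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
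\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Multi-solitary waves with arbitrary profiles\\ for the nonlinear Klein-Gordon equation:\\
existence, sharp rate and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the complex nonlinear Klein-Gordon equation in $\R^d$ with any energy-subcritical
power. For any finite family of boosted standing waves with distinct velocities, stable or not, ground
states or not, we construct a solution converging exponentially to their sum. The exponent is explicit,
and it is optimal for ground states. We classify all the solutions which converge exponentially to this
sum. For non-degenerate profiles of frequency zero, we show that convergence in the energy space is
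automatically exponential. For power nonlinearities this proves a conjecture of Friederich in every
dimension. The proofs rest on a decoupling of the linearized flow by compactness, and on localized forms
of the center of energy and dilation identities.
\end{abstract}

\begin{keywords}
Klein-Gordon equation, multi-soliton, excited states, uniqueness
\end{keywords}
\begin{MSC}
35L71, 35C08, 35B40, 37K40.
\end{MSC}

\section{Introduction}

This paper is about the focusing Klein-Gordon equation
\begin{equation}\label{eq:nlkg}\tag{\textsc{nlkg}}
u_{tt}-\Delta u+mu-f(u)=0,\qquad f(u):=|u|^{p-1}u,
\end{equation}
for a complex-valued function $u$ on $\R\times\R^d$. Throughout, $m>0$, $d\geq1$ and $p>1$, with
$p<1+\frac4{d-2}$ when $d\geq3$. We write $U=(u,u_t)$ and work in the energy space $\cH:=H^1\times L^2$.

A \emph{bound state} of frequency $\omega\in(-\sqrt m,\sqrt m)$ is a nonzero solution
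$\varphi\in H^1(\R^d,\mathbb C)$ of
\[
-\Delta\varphi+(m-\omega^2)\varphi=f(\varphi).
\]
The unique positive radial solution \cite{BL,Kw}, together with its translates and phase shifts, gives the
\emph{ground states}. For $d\geq2$ there are infinitely many other bound states, the \emph{excited states}.
Given a velocity $|v|<1$, let $\gamma:=(1-|v|^2)^{-1/2}$, and let $\Lambda_v$ be the linear map which
multiplies $v$ by $\gamma$ and fixes $v^\perp$. Boosting the standing wave $e^{i\omega t}\varphi$ produces
the \emph{soliton}
\begin{equation}\label{eq:soliton}
e^{i\omega\gamma(t-v\cdot x)}\varphi\big(\Lambda_v(x-vt)\big).
\end{equation}
Its initial phase and position are contained in the choice of $\varphi$. We say that $\varphi$ is a
\emph{stable ground state} if it is a ground state and
\begin{equation}\label{eq:stable}
p<1+\frac4d,\qquad \Big(1+\frac4{p-1}-d\Big)^{-1}<\frac{\omega^2}m<1 .
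\end{equation}
This name is justified by the works of Shatah \cite{Sh}, Shatah and Strauss \cite{ShSt}, Grillakis, Shatah
and Strauss \cite{GSS} and Stuart \cite{St}. Much less is known about the linearized flow at an excited
state.

A \emph{multi-soliton} is a solution which converges to a sum of solitons as $t\to+\infty$. For
non-integrable Schr\"odinger and Korteweg-de Vries equations, such solutions were built from ground states
by Merle \cite{Me}, Martel \cite{Ma}, Martel and Merle \cite{MM06}, and C\^ote, Martel and Merle
\cite{CMM}. Excited states were reached by C\^ote and Le Coz \cite{CL} and by Le Coz, Li and Tsai
\cite{LLT}, for large relative speeds. For \eqref{eq:nlkg}, Bellazzini, Ghimenti and Le Coz \cite{BGL}
proved existence when all profiles are stable ground states. For real-valued solutions, where $\omega=0$,
C\^ote and Mu\~noz \cite{CMu} treated ground states, and C\^ote and Martel \cite{CMa} treated all real bound
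states. The last work uses that, for $\omega=0$, the linearized flow is governed by a self-adjoint
Schr\"odinger operator. This structure is lost for $\omega\neq0$. As far as we know, no construction at
nonzero frequency is available beyond \cite{BGL}, where an extension to unstable ground states is suggested
in a remark.

Describing \emph{all} the multi-solitons with given asymptotics is harder. For generalized Korteweg-de Vries
equations this was done by Martel \cite{Ma} and Combet \cite{Co}. For other equations, most results assume
a rate of convergence: see C\^ote and Friederich \cite{CF} for Schr\"odinger equations, Chen and Jendrej
\cite{CJkink} for kinks, and Martel and Merle \cite{MM26} for the five-dimensional energy-critical wave
equation with collinear speeds. For real ground states of \eqref{eq:nlkg} with $p>2$, Friederich \cite{Fr}
classified the solutions converging like $t^{-\alpha}$ with $\alpha>3$, and conjectured that no rate is
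needed. Chen and Jendrej \cite{CJ} proved this for $d=p=3$. Their proof uses Strichartz estimates with
moving potentials, and relies on the absence of gap eigenvalues and of a threshold resonance.

Our first aim is to remove every assumption on the profiles, the frequencies and the subcritical power from
the existence theorem, and to find the best rate. Fix $N\geq2$, bound states $\varphi_1,\dots,\varphi_N$ of
frequencies $\omega_j$, and \emph{pairwise distinct} velocities $|v_j|<1$ with Lorentz factors $\gamma_j$.
Let $\cR_j$ be the corresponding solitons \eqref{eq:soliton}, and set
\[
R_j:=(\cR_j,\partial_t\cR_j),\qquad \cR:=\sum_j\cR_j,\qquad R:=\sum_jR_j .
\]
For $\xi\in\R^d$ let $\rho_j(\xi):=(m-\omega_j^2)^{1/2}\,|\Lambda_{v_j}(\xi-v_j)|$, and let
$\rho_{(1)}(\xi)\leq\rho_{(2)}(\xi)$ be the two smallest of these $N$ numbers. Define
\begin{equation}\label{eq:sigma}
\rho:=(p-1)\rho_{(1)}+\rho_{(2)},\qquad \sigma:=\min_{\xi\in\R^d}\rho(\xi)>0 .
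\end{equation}

\begin{theorem}\label{thm:1}
There exist $T_0\in\R$ and a solution $U$ of \eqref{eq:nlkg} on $[T_0,+\infty)$ such that, for every
$\beta<\sigma$,
\begin{equation}\label{eq:rate}
\norm{U(t)-R(t)}_{\cH}=O(e^{-\beta t})\qquad\text{as }t\to+\infty .
\end{equation}
If the $\varphi_j$ are ground states, then no solution satisfies \eqref{eq:rate} with some $\beta>\sigma$.
\end{theorem}

\begin{remark}
Let $\omega_\star:=\max|\omega_j|$ and $v_\star:=\min_{j\neq k}|v_j-v_k|$. The exponent obtained in
\cite{BGL} is $\alpha(d,N)(m-\omega_\star^2)^{1/2}v_\star$ with a small constant $\alpha(d,N)$. Since
\[
\rho\geq\min(1,\tfrac p2)\,(\rho_{(1)}+\rho_{(2)})\geq\min(1,\tfrac p2)\,(m-\omega_\star^2)^{1/2}v_\star,
\]
any $\alpha<\min(1,\frac p2)$ is admissible. In particular $\alpha=\frac12$ always is.
\end{remark}

Next, let $\cM$ be the set of solutions which satisfy \eqref{eq:rate} for some $\beta>0$, however small. We
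identify solutions which agree for large $t$. Let $V_j\subset\cH$ be the space of data at $t=0$ for which the
solution of
\begin{equation}\label{eq:lin}
w_{tt}-\Delta w+mw-f'(\cR_j)w=0
\end{equation}
decays exponentially in $\cH$ as $t\to+\infty$. Set $n:=\sum_j\dim V_j$. Then $\cM$ is an $n$-parameter
family, in the following sense.

\begin{theorem}\label{thm:2}
The number $n$ is finite. There exist $r_0>0$ and, for each large $T$, a family
$\{U_{T,a}:a\in\R^n,\ |a|\leq r_0\}\subset\cM$ of solutions on $[T,+\infty)$ such that:
\begin{itemize}
\item[(i)] the map $a\mapsto U_{T,a}(T)\in H^{1/2}\times H^{-1/2}$ is bi-Lipschitz onto its image;
\item[(ii)] every $U\in\cM$ belongs to this family for all sufficiently large $T$.
\end{itemize}
If the $\varphi_j$ are stable ground states, then $n=0$, so that $\cM$ has exactly one element.
\end{theorem}

It remains to see whether a multi-soliton can lie outside $\cM$. A bound state $\varphi$ of frequency zero is
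\emph{non-degenerate} if the kernel of the real-linear operator $L:=-\Delta+m-f'(\varphi)$ on
$L^2(\R^d,\mathbb C)$ is spanned by $i\varphi$, the $\partial_k\varphi$ and the
$(x_k\partial_l-x_l\partial_k)\varphi$. Its \emph{Morse index} is the number of negative eigenvalues of $L$,
counted with multiplicity. Ground states are non-degenerate and have Morse index one, for all $d$ and $p$
\cite{Kw,CGNT}.

\begin{theorem}\label{thm:3}
Let $U$ be a solution of \eqref{eq:nlkg} such that $\norm{U(t)-R(t)}_{\cH}\to0$ as $t\to+\infty$.
\begin{itemize}
\item[(A)] Assume that each $\varphi_j$ has frequency zero and is non-degenerate. Then $U\in\cM$. Moreover
$n$ is the sum of the Morse indices, so $n=N$ for ground states.
\item[(B)] Assume that each $\varphi_j$ is a stable ground state. There is $M>0$, depending only on the
solitons, such that if $\norm{U(t)-R(t)}_{\cH}=O(t^{-M})$, then $U$ is the solution of
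Theorem~\ref{thm:1}.
\end{itemize}
\end{theorem}

\begin{remark}
Part (A) proves Friederich's conjecture for power nonlinearities, in all dimensions and for all subcritical
$p$. It allows gap eigenvalues, resonances, and powers for which small solutions do not scatter. Part (B)
answers another question raised in \cite{Fr}. Two limitations should be noted. We do not know whether the
rate in (B) can be dropped: our proof of (A) needs $\omega_j=0$. Also, for $d=p=3$ the paper \cite{CJ}
covers solutions approaching solitons whose centers are not known in advance, whereas for us it is essential
that $R$ is fixed.
\end{remark}

We obtain Theorems~\ref{thm:1} and~\ref{thm:2} by a fixed point at $t=+\infty$ in exponentially weighted
spaces, as in \cite{LLT,CJkink,CJ}. The main point is to invert the linearized equation at $\cR$ without
spectral information. In the frame of one soliton the linearized flow is an isometry plus a compact
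operator, which gives an exponential dichotomy by a classical argument \cite{Vi}. Since the solitons
separate, the same compactness makes the product of the Duhamel operators of two different solitons small.
The problem then decouples, much as in Faddeev's equations and in their use for the charge transfer model
\cite{Ya}. For real scalar moving potentials, a dichotomy was obtained by other means in \cite{CJdich}.

The proof of Theorem~\ref{thm:3}(A) uses no dispersion. Let $\eta(t)$ be the size of the remainder after
modulation. We first localize the law of motion of the center of energy. It shows that a remainder of size
$\eta$ makes the solitons drift at a speed of order at least $\eta^2$. Their positions converge, so
$\int^\infty\eta^2\,dt<\infty$. This is the new ingredient which replaces an assumption on the rate. We then
localize the dilation identity, and find an almost nondecreasing quantity of size $t\eta^2$. The two facts
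are compatible only if $\eta$ decays very fast. Multipliers which interpolate linearly between the velocities
were introduced by Martel and Merle \cite{MM16} and used for classification in \cite{Fr,MM26}. The
introduction of \cite{MM26} also discusses a functional for general velocities which requires spatial decay.
Here we need a version in the energy space, for general velocities, and with no loss in the power of $t$.

The paper is arranged as follows. Section~\ref{sec:context} collects notation and known facts. In
Section~\ref{sec:existence} we prove Theorems~\ref{thm:1} and~\ref{thm:2}, assuming the linear results
established in Section~\ref{sec:linear}. Section~\ref{sec:modulation} sets up modulation, and
Section~\ref{sec:decay} proves Theorem~\ref{thm:3}. The Appendix estimates the interaction between the
solitons from above and from below.

\section{Mathematical context}\label{sec:context}

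All function spaces are regarded as real spaces, and $(u,w):=\Re\int u\bar w$. We write $\norm\cdot_q$ for
the norm of $L^q(\R^d)$, and $W_1,W_2$ for the components of a pair $W$. The real differential of $f$
satisfies $|z|^{p-1}|w|\leq|f'(z)w|\leq p|z|^{p-1}|w|$. We set
\[
F(u):=\frac{|u|^{p+1}}{p+1},\qquad \theta:=\min\Big(p-1,\frac1{2d}\Big),
\]
so that $f'$ is locally $\theta$-H\"older. On $\cH^s:=H^s\times H^{s-1}$ we use the norm given by
$\norm W_{\cH^s}^2=\norm{(m-\Delta)^{s/2}W_1}_2^2+\norm{(m-\Delta)^{(s-1)/2}W_2}_2^2$. The free Klein-Gordon
group $\cT_0(t)$ is isometric for this norm, and $\cH=\cH^1$.

\paragraph{Cauchy theory.}
For $d\geq3$ let $q:=\frac{2(d+1)}{d-1}$ and $r:=\frac{2(d+1)}{d-2}$. For an interval $I$ define
\begin{align*}
\norm W_{1/2,I}&:=\norm W_{L^\infty(I,\cH^{1/2})}+\norm{W_1}_{L^q(I\times\R^d)},\\
\norm W_{1,I}&:=\norm W_{L^\infty(I,\cH^1)}+\norm{W_1}_{L^q(I,B^{1/2}_{q,2})}+\norm{W_1}_{L^r(I\times\R^d)},\\
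D^{1/2}(I)&:=L^1(I,L^2)+L^{q'}(I\times\R^d),\qquad D^1(I):=L^1(I,L^2)+L^{q'}(I,B^{1/2}_{q',2}).
\end{align*}
For $d\leq2$ we keep only the first term in each of these four definitions. The following estimates are
classical \cite{Br,GV85,GV95}.

\begin{strichartz}
Let $s\in\{\frac12,1\}$, $|I|\leq1$ and $t_0\in I$. The solution $W=(w,w_t)$ of $w_{tt}-\Delta w+mw=h$ with
$W(t_0)\in\cH^s$ and $h\in D^s(I)$ belongs to $\mathcal C(I,\cH^s)$, and
\begin{equation}\label{eq:strichartz}
\norm W_{s,I}\leq C\big(\norm{W(t_0)}_{\cH^s}+\norm h_{D^s(I)}\big).
\end{equation}
\end{strichartz}

By a solution of \eqref{eq:nlkg} we mean a solution in the energy space, as given by the local theory
\cite{GV85}. It is continuous with values in $\cH$, and $\norm U_{1,I}<\infty$ on compact intervals.

\paragraph{Conservation laws.}
The densities of energy, momentum and charge, the Lagrangian density and the stress tensor are
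\begin{gather*}
\be:=\tfrac12\big(|u_t|^2+|\nabla u|^2+m|u|^2\big)-F(u),\qquad \bp:=-\Re(\bar u_t\nabla u),\qquad
\bq:=\Im(u\bar u_t),\\
\mathcal L:=|u_t|^2-\be,\qquad \Theta_{kl}:=\Re(\partial_k\bar u\,\partial_lu)+\delta_{kl}\mathcal L .
\end{gather*}
The energy $E(U):=\int\be$ is conserved, and in the sense of distributions
\begin{gather}
\partial_t\be+\Div\bp=0,\qquad \partial_t\bp+\Div\Theta=0,\qquad
\partial_t\bq=\Div\Im(u\nabla\bar u),\label{eq:laws}\\
\partial_t\Re(\bar uu_t)-\Div\Re(\bar u\nabla u)=2\mathcal L+(p-1)F(u).\label{eq:lagr}
\end{gather}

\paragraph{Solitons.}
A bound state is of class $\mathcal C^2$, and for every $\kappa<(m-\omega^2)^{1/2}$,
\begin{equation}\label{eq:decay}
|\varphi(x)|+|\nabla\varphi(x)|+|\nabla^2\varphi(x)|\leq C_\kappa e^{-\kappa|x|}.
\end{equation}
See \cite[Theorem 8.1.1]{Ca} for regularity and decay. The range of $\kappa$ follows from Kato's inequality,
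the maximum principle and Schauder estimates. In the same way, an eigenfunction of $L$ with eigenvalue
$-\lambda^2$ satisfies \eqref{eq:decay} for $\kappa<(m+\lambda^2)^{1/2}$. For a ground state, comparison with
the fundamental solution gives the matching lower bound:
\begin{equation}\label{eq:lower}
|x|^{-1}\log|\varphi(x)|\to-(m-\omega^2)^{1/2}\qquad\text{as }|x|\to\infty .
\end{equation}

Let $g_j(t)W:=e^{i\omega_jt/\gamma_j}W(\cdot-v_jt)$. These are groups of isometries of $\cH^s$, which commute
with each other and with $\cT_0$. We have $R_j(t)=g_j(t)\Phi_j$, where $\Phi_j:=R_j(0)$ is a critical point of
the action
\[
S_j:=\int\Big(\be-v_j\cdot\bp+\frac{\omega_j}{\gamma_j}\bq\Big)dx .
\]
The Hessian of $S_j$ at $\Phi_j$ is the quadratic form
\begin{equation}\label{eq:H}
H_j(Z)=\Big[\norm Z_{\cH}^2+2\Big(Z_2,\,v_j\cdot\nabla Z_1-i\frac{\omega_j}{\gamma_j}Z_1\Big)\Big]
-\big(f'(\cR_j(0))Z_1,Z_1\big).
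\end{equation}
The bracket is coercive on $\cH$, because $|v_j|^2+\omega_j^2/(m\gamma_j^2)<1$. The last term is weakly
continuous on $\cH$.

Let $K_jZ:=(0,f'(\cR_j(0))Z_1)$. By \eqref{eq:decay} and Rellich's theorem, $K_j$ is compact from $\cH^{1/2}$
to $\cH^1$. The solutions of \eqref{eq:lin} are $(w,w_t)=g_j(t)\cT_j(t)Z$, where $\cT_j$ is the strongly
continuous group on $\cH^{1/2}$, and on $\cH$, defined by
\begin{equation}\label{eq:Tj}
\cT_j(t)=g_j(-t)\cT_0(t)+\int_0^tg_j(t'-t)\cT_0(t-t')K_j\cT_j(t')\,dt' .
\end{equation}
Its generator is $JS_j''(\Phi_j)$, where $JZ:=(Z_2,-Z_1)$. On $\cH$ it preserves $H_j$ and the symplectic form
$\Omega(Z,Y):=(Z_1,Y_2)-(Z_2,Y_1)$.

\section{Existence and classification of multi-solitons}\label{sec:existence}

In this section we prove Theorems~\ref{thm:1} and~\ref{thm:2}. The two linear results that we need,
Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:linear}, are proved in Section~\ref{sec:linear}.

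The function $u=\cR+w$ solves \eqref{eq:nlkg} if and only if
\begin{equation}\label{eq:w}
w_{tt}-\Delta w+mw=\sum_jf'(\cR_j)w+G+\cN(w),
\end{equation}
where
\[
G:=f(\cR)-\sum_jf(\cR_j),\qquad \cN(w):=f(\cR+w)-f(\cR)-\sum_jf'(\cR_j)w .
\]

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
For each $j$ there is a finite set $\Sigma_j\subset(0,\infty)$ with the following property. For
$\beta\in(0,\infty)\setminus\Sigma_j$ there are a bounded finite rank projection $\pi_j^\beta$ of $\cH^{1/2}$
commuting with $\cT_j$, and constants $C,c>0$, such that
\begin{equation}\label{eq:dichotomy}
\norm{\cT_j(t)\pi_j^\beta}\leq Ce^{-(\beta+c)t},\qquad
\norm{\cT_j(-t)(1-\pi_j^\beta)}\leq Ce^{(\beta-c)t}\qquad(t\geq0).
\end{equation}
The map $\beta\mapsto\pi_j^\beta$ is constant on each component of $(0,\infty)\setminus\Sigma_j$. The range
$V_j^\beta$ of $\pi_j^\beta$ equals $V_j$ for small $\beta$.
\end{lemma}

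Let $\Sigma:=\bigcup_j\Sigma_j$. Fix $\beta\in(0,\infty)\setminus\Sigma$ and $T\geq1$. In this section
constants may depend on $\beta$, but never on $T$. For $s\in\{\frac12,1\}$ set
\[
\norm W_{X^s}:=\sup_{t\geq T}e^{\beta(t-T)}\norm W_{s,[t,t+1]},\qquad
\norm h_{D^s}:=\sup_{t\geq T}e^{\beta(t-T)}\norm h_{D^s([t,t+1])},
\]
and let $X^s=X^s_{\beta,T}$ be the space of $W\in\mathcal C([T,\infty),\cH^{1/2})$ with finite norm. Define
\[
\cD h(t):=-\int_t^\infty\cT_0(t-t')\,(0,h(t'))\,dt' .
\]
Summing \eqref{eq:strichartz} over unit intervals gives $\norm{\cD h}_{X^s}\leq C\norm h_{D^s}$. As $\cT_0$ is
isometric, $\cD h$ is the only solution of the free equation with source $h$ which tends to zero. Finally,
set $V^\beta:=\prod_jV_j^\beta$ and
\[
A_jW:=\cD\big(f'(\cR_j)W_1\big),\qquad P_jW:=\pi_j^\beta g_j(-T)W(T),\qquad PW:=(P_jW)_j\in V^\beta .
\]

\begin{proposition}[Linear Estimate]\label{prop:linear}
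Let $T$ be large, $s\in\{\frac12,1\}$, $\Xi\in X^s$ and $a\in V^\beta$. The problem
\begin{equation}\label{eq:linear}
W=\sum_jA_jW+\Xi,\qquad PW=a
\end{equation}
has a unique solution in $X^{1/2}$, and $\norm W_{X^s}\leq C(\norm\Xi_{X^s}+|a|)$.
\end{proposition}

Because $f$ has low regularity in high dimensions, we bound $\cN$ at the level $s=1$ and its differences at
the level $s=\frac12$. Let $\epsilon(t):=\sup_{t'\geq t}\norm{f'(\cR(t'))-\sum_jf'(\cR_j(t'))}_\infty$, which
tends to zero.

\begin{lemma}[Nonlinear Estimates]\label{lem:nonlinear}
Let $I\subset[t,t+1]$, let $\norm W_{1,I},\norm{\tilde W}_{1,I}\leq\varrho\leq1$, and write $w=W_1$,
$\tilde w=\tilde W_1$. Then
\begin{align*}
\norm{\cN(w)}_{D^1(I)}&\leq C(\epsilon(t)+\varrho^\theta)\norm W_{1,I},\\
\norm{\cN(w)-\cN(\tilde w)}_{D^{1/2}(I)}&\leq C(\epsilon(t)+\varrho^\theta)\norm{W-\tilde W}_{1/2,I}.
\end{align*}
\end{lemma}

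\begin{proof}
Using a smooth cutoff, write $f=f_1+f_2$, where $f_1$ has compact support and $f_2(z)=0$ for
$|z|\leq\sup|\cR|+1$. Set $\cN_2(w):=f_2(\cR+w)$ and $\cN_1:=\cN-\cN_2$. Both vanish at $w=0$. Since $f_1'$ is
globally $\theta$-H\"older and $f_1'(\cR)=f'(\cR)$,
\[
|\cN_1(w)-\cN_1(\tilde w)|\leq C\big(\epsilon(t)+|w|^\theta+|\tilde w|^\theta\big)|w-\tilde w| .
\]
H\"older's inequality and the embedding $H^{1/2}\subset L^{2/(1-\theta)}$ give
$\norm{\cN_1(w)-\cN_1(\tilde w)}_2\leq C(\epsilon(t)+\varrho^\theta)\norm{w-\tilde w}_{H^{1/2}}$. This proves
both estimates for $\cN_1$.

If $|z|\leq\sup|\cR|$, then $f_2'(z+w)$ vanishes for $|w|\leq1$. Hence $|f_2'(z+w)|\leq C|w|^b$ for every
$b\geq p-1$, and
\begin{equation}\label{eq:N2}
|\cN_2(w)-\cN_2(\tilde w)|\leq C\big(|w|^b+|\tilde w|^b\big)|w-\tilde w| .
\end{equation}
For $d\leq2$ take $b=p$ and conclude as for $\cN_1$, using $H^1\subset L^{2p/\theta}$. For $d\geq3$ take
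$b=\frac4{d-2}\geq\theta$, so that $\frac1{q'}=\frac br+\frac1q$. The second estimate follows from
\eqref{eq:N2} and H\"older's inequality. For the first, write $w^y:=w(t,x+y)$. Since $\cR$ is Lipschitz, the
bound on $f_2'$ with the exponents $b$ and $b+1$ gives
\[
|\cN_2(w)^y-\cN_2(w)|\leq C\big(|w|^b+|w^y|^b\big)|w^y-w|+C|y|\big(|w|^{b+1}+|w^y|^{b+1}\big).
\]
The norm of $B^{1/2}_{l,2}$ is equivalent to
$\norm h_l+(\int_{|y|\leq1}\norm{h^y-h}_l^2|y|^{-d-1}dy)^{1/2}$. Therefore
$\norm{\cN_2(w)}_{B^{1/2}_{q',2}}\leq C\norm w_r^b\norm w_{B^{1/2}_{q,2}}$, and H\"older's inequality in time
finishes the proof.
\end{proof}

\begin{proposition}[Fixed Point]\label{prop:fixed}
Let $\beta\in(0,\sigma)\setminus\Sigma$. There are $r_0,\varrho,C>0$ such that the following holds for all
large $T$.
\begin{itemize}
\item[(i)] For $a\in V^\beta$ with $|a|\leq r_0$, there is a solution $U^\beta_{T,a}=R+W$ on $[T,\infty)$
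with $PW=a$ and $\norm W_{X^1}\leq C(|a|+e^{-\beta T})\leq\varrho$.
\item[(ii)] If $R+W$ and $R+\tilde W$ are solutions on $[T,\infty)$ with
$\norm W_{X^1},\norm{\tilde W}_{X^1}\leq\varrho$, then
$\norm{W-\tilde W}_{X^{1/2}}\leq C|PW-P\tilde W|$.
\end{itemize}
\end{proposition}

\begin{proof}
The ball $\{\norm W_{X^1}\leq\varrho\}$ is closed in $X^{1/2}$, by weak lower semicontinuity. For $W$ in this
ball, let $\Gamma_aW$ be the solution of \eqref{eq:linear} with $\Xi=\cD(G+\cN(W_1))$. By \eqref{eq:w}, the
fixed points of $\Gamma_a$ are exactly the $W$ in the ball such that $R+W$ is a solution and $PW=a$.
Lemma~\ref{lem:interaction}(i) gives $\norm G_{D^1}\leq Ce^{-\beta T}$. If $\varrho$ is small and $T$ is
large, Proposition~\ref{prop:linear} and Lemma~\ref{lem:nonlinear} yield
\begin{align*}
\norm{\Gamma_aW}_{X^1}&\leq C(|a|+e^{-\beta T})+\tfrac12\norm W_{X^1},\\
\norm{\Gamma_aW-\Gamma_{\tilde a}\tilde W}_{X^{1/2}}&\leq C|a-\tilde a|+\tfrac12\norm{W-\tilde W}_{X^{1/2}} .
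\end{align*}
Statement (i) follows from the contraction principle, and (ii) from the second inequality.
\end{proof}

\begin{lemma}[Identification]\label{lem:identification}
Let $0<\beta'\leq\beta<\sigma$ with $[\beta',\beta]\cap\Sigma=\emptyset$. Let $U=R+W$ be a solution with
$\norm{W(t)}_{\cH}=O(e^{-\beta't})$. Then for all large $T$ we have $U=U^\beta_{T,a}$, with $a=PW$.
\end{lemma}

\begin{proof}
For $t$ large and $0<h\leq1$, the quantity $y(h):=\norm W_{1,[t,t+h]}$ is continuous in $h$ and tends to
$\norm{W(t)}_{\cH}$ as $h\to0$. As long as $y\leq1$, \eqref{eq:w}, \eqref{eq:strichartz} and
Lemma~\ref{lem:nonlinear} give $y\leq Ce^{-\beta't}+C(\epsilon(t)+y^\theta)y$. Hence
$y(1)\leq Ce^{-\beta't}$, so the norm of $W$ in $X^1_{\beta',T}$ tends to zero as $T\to\infty$.

The map $P$ is the same for $\beta$ and $\beta'$, and $a=PW\to0$ as $T\to\infty$. So $U^\beta_{T,a}$ is
defined for large $T$. The norm of $U^\beta_{T,a}-R$ tends to zero in $X^1_{\beta,T}$, and a fortiori in
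$X^1_{\beta',T}$. We conclude by Proposition~\ref{prop:fixed}(ii) with the exponent $\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Choose $\beta'\in(0,\sigma)$ with $[\beta',\sigma)\cap\Sigma=\emptyset$, and let $U:=U^{\beta'}_{T_0,0}$ with
$T_0$ large. By Lemma~\ref{lem:identification}, $U$ satisfies \eqref{eq:rate} for every $\beta<\sigma$.

Assume now that the $\varphi_j$ are ground states and that $u=\cR+w$ satisfies \eqref{eq:rate} with
$\beta>\sigma$. We have
\[
G=(\partial_t^2-\Delta+m)w-\big(f(\cR+w)-f(\cR)\big).
\]
Test this identity against the functions $\chi_t$ of Lemma~\ref{lem:interaction}(ii). By the Sobolev
inequality,
\[
\Big|\iint G\chi_t\Big|\leq C\iint_{\operatorname{supp}\chi_t}\big(|w|+|w|^p\big)\leq Ce^{-\beta t},
\]
which contradicts that lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Choose $\beta\in(0,\sigma)$ with $(0,\beta]\cap\Sigma=\emptyset$. By Lemma~\ref{lem:dichotomy},
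$V^\beta=\prod_jV_j$ has finite dimension $n$. Set $U_{T,a}:=U^\beta_{T,a}$. Statement (i) follows from
Proposition~\ref{prop:fixed}(ii) and the boundedness of the $\pi_j^\beta$. Statement (ii) is
Lemma~\ref{lem:identification}. For stable ground states, $n=0$ by Lemma~\ref{lem:coercivity} below.
\end{proof}

\section{Properties of the linearized flow}\label{sec:linear}

\subsection{One soliton}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Since $K_j$ is compact, the integrand in \eqref{eq:Tj} maps the unit ball of $\cH^{1/2}$ into a compact set
independent of $t'$. Thus $\cT_j(-1)$ is an invertible isometry plus a compact operator. Complexify
$\cH^{1/2}$ and apply the analytic Fredholm theorem. The spectrum of $\cT_j(-1)$ in $\{|\zeta|>1\}$ then
consists of isolated eigenvalues of finite algebraic multiplicity. Let $\Sigma_j$ be the set of the
corresponding numbers $\log|\zeta|$.

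For $\beta\notin\Sigma_j$, let $\pi_j^\beta$ be the Riesz projection associated with
$\{|\zeta|>e^\beta\}$. It is real, has finite rank and commutes with $\cT_j$. The spectral radius formula
gives \eqref{eq:dichotomy}.

If $Z\in V_j^\beta$, then $W(t):=g_j(t)\cT_j(t)Z$ decays exponentially in $\cH^{1/2}$. Hence
$W=\cD(f'(\cR_j)W_1)$, so $W$ decays exponentially in $\cH$, and $Z\in V_j$. Conversely, if
$\cT_j(t)Z=O(e^{-\beta t})$, then
\[
(1-\pi_j^\beta)Z=\cT_j(-t)(1-\pi_j^\beta)\cT_j(t)Z\to0,
\]
so $Z\in V_j^\beta$. Therefore $V_j=\bigcup_\beta V_j^\beta$.

The form $H_j$ is conserved, so it vanishes on $V_j$. By \eqref{eq:H} it is a compact perturbation of a
coercive form, so it is positive definite on a subspace of finite codimension. Hence $\dim V_j<\infty$. It
follows that $\Sigma_j$ is finite and that $V_j^\beta=V_j$ for small $\beta$.
\end{proof}

\subsection{Several solitons}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
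Let $X$ be the space of $W\in\mathcal C([T,\infty),\cH^{1/2})$ such that
\[
\norm W:=\sup_{t\geq T}e^{\beta(t-T)}\norm{W(t)}_{\cH^{1/2}}<\infty .
\]
We have $X^1\subset X^{1/2}\subset X$, and $A_j$ is bounded from $X$ to $X^1$, uniformly in $T$. In view of
\eqref{eq:linear}, it is enough to prove the proposition with $X$ in place of $X^s$ and $X^{1/2}$.

\emph{Step 1: One potential.} We claim that for $\Xi\in X$ and $a_j\in V_j^\beta$ there is a unique $W\in X$
with
\begin{equation}\label{eq:one}
(1-A_j)W=\Xi,\qquad P_jW=a_j,
\end{equation}
and that $\norm W\leq C(\norm\Xi+|a_j|)$. Set $Z(t):=g_j(-t)(W-\Xi)(t)$ and $\Xi'(t):=K_jg_j(-t)\Xi(t)$. The
first equation says that $Z\in X$ is a mild solution of $\dot Z=JS_j''(\Phi_j)Z+\Xi'$. By
\eqref{eq:dichotomy}, these solutions are exactly
\[
Z(t)=\cT_j(t-T)Z^0+\int_T^t\cT_j(t-t')\pi_j^\beta\Xi'(t')\,dt'
-\int_t^\infty\cT_j(t-t')(1-\pi_j^\beta)\Xi'(t')\,dt',\qquad Z^0\in V_j^\beta,
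\]
and $\norm Z\leq C(|Z^0|+\norm\Xi)$. The second equation says that $Z^0=a_j-P_j\Xi$. The claim follows.

\emph{Step 2: Decoupling.} We claim that for $j\neq k$, in operator norm on $X$,
\begin{equation}\label{eq:decoupling}
\norm{A_jA_k}+\norm{P_jA_k}\to0\qquad\text{as }T\to\infty .
\end{equation}
Let $K$ be one of the compact operators $K_j$, $\pi_j^\beta$ on $\cH^{1/2}$. Let
$C_h:=\cT_0(-h)g_k(h)K_k$, which is compact and bounded uniformly in $h$. Since
$(0,f'(\cR_k(t))W_1)=g_k(t)K_kg_k(-t)W$, we have
\[
e^{\beta(t-T)}\norm{Kg_j(-t)(A_kW)(t)}_{\cH^{1/2}}\leq
\norm W\int_0^\infty e^{-\beta h}\,\norm{Kg_j(-t)g_k(t)C_h}\,dh .
\]
Up to a phase, $g_j(-t)g_k(t)$ is the translation by $(v_k-v_j)t$. It therefore tends to zero in the weak
operator topology. Placed between two compact operators, it tends to zero in norm. By dominated convergence
the integral tends to zero as $t\to\infty$. Taking $K=K_j$ bounds the source term defining $A_jA_kW$, and
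taking $K=\pi_j^\beta$, $t=T$ bounds $P_jA_kW$. This proves \eqref{eq:decoupling}.

\emph{Step 3: A priori estimate.} Let $W\in X$ solve \eqref{eq:linear}, and set
$W^j:=\Xi+A_jW=W-\sum_{k\neq j}A_kW$. Then
\[
(1-A_j)W^j=\Xi+\sum_{k\neq j}A_jA_kW,\qquad P_jW^j=a_j-\sum_{k\neq j}P_jA_kW .
\]
By Steps 1 and 2, $\norm{W^j}\leq C(\norm\Xi+|a|)+o(1)\norm W$. Since $W=\Xi+\sum_j(W^j-\Xi)$, the estimate
and uniqueness follow for large $T$.

\emph{Step 4: Existence.} Given $(\Xi,a)$, let now $W^j$ solve \eqref{eq:one}, and set
$W:=\Xi+\sum_jA_jW^j$. Then $W=W^j+\sum_{k\neq j}A_kW^k$ for each $j$, so
\[
W-\sum_jA_jW=\Xi-\sum_j\sum_{k\neq j}A_jA_kW^k,\qquad P_jW=a_j+\sum_{k\neq j}P_jA_kW^k .
\]
By \eqref{eq:decoupling}, the linear map sending $(\Xi,a)$ to these right-hand sides is close to the identity
of $X\times V^\beta$ for large $T$. It is therefore onto.
\end{proof}

\subsection{Coercivity}\label{sec:coercivity}

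From here to the end of Section~\ref{sec:decay}, the solitons are as in case (A) or case (B) of
Theorem~\ref{thm:3}.

Choose operators $\Gamma_{jl}$ among $i$, $\partial_k$ and $x_k\partial_{k'}-x_{k'}\partial_k$, so that the
$\Gamma_{jl}\varphi_j$ form a basis of the space spanned by the images of $\varphi_j$ under all these
operators. For a real vector $z=(z_l)$, the map $e^{z\cdot\Gamma_j}$ is a phase shift composed with a rigid
motion. Let $\Phi_j^z$ be the datum at $t=0$ of the soliton with frequency $\omega_j$, velocity $v_j$ and
profile $e^{z\cdot\Gamma_j}\varphi_j$. Each $\Phi_j^z$ is a critical point of $S_j$, and $z\mapsto\Phi_j^z$ is
$\mathcal C^1$ into $\cH$ by \eqref{eq:decay}. Consequently $S_j(\Phi_j^z)=S_j(\Phi_j)$, and
\[
\cZ_j:=\Span\{\partial_{z_l}\Phi_j^z|_{z=0}\}
\]
lies in the kernel of $H_j$ and is fixed pointwise by $\cT_j$. Let $\phi^0_{jl}$ be the first component of
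$\partial_{z_l}\Phi_j^z|_{z=0}$. For fixed $j$ these functions are linearly independent.

We also need a finite set $\cY_j\subset\cH$. In case (B), let $\cY_j:=\{i\Phi_j\}$. In case (A), let $n_j$ be
the Morse index of $\varphi_j$. Let $\phi_{jl}$, $1\leq l\leq n_j$, be orthonormal eigenfunctions of
$L_j:=-\Delta+m-f'(\varphi_j)$ with eigenvalues $-\lambda_{jl}^2$, where $\lambda_{jl}>0$. As in
\cite{CMu,CMa}, the functions
\[
e^{\pm\lambda_{jl}\gamma_j(t-v_j\cdot x)}\phi_{jl}\big(\Lambda_{v_j}(x-v_jt)\big)
\]
solve \eqref{eq:lin}. Let $\cY_j$ be the set of their data $Y_{jl}^\pm$ at $t=0$. These decay exponentially in
space, because $|\gamma_jv_j\cdot x|\leq|\Lambda_{v_j}x|$. They satisfy
$\cT_j(t)Y_{jl}^\pm=e^{\pm\lambda_{jl}t/\gamma_j}Y_{jl}^\pm$.

The inequality below is essentially known: see \cite{CMa} for case (A) with real functions, and \cite{BGL}
for case (B).

\begin{lemma}[Coercivity]\label{lem:coercivity}
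We have $\dim V_j=n_j$ in case (A), and $V_j=\{0\}$ in case (B). In both cases, for all $Z\in\cH$,
\begin{equation}\label{eq:coercivity}
H_j(Z)\geq c\norm Z_{\cH}^2-C\sum_{Y\in\cY_j}\Omega(Z,Y)^2-C\sum_l(Z_1,\phi^0_{jl})^2 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$. We first show that
\begin{equation}\label{eq:null}
H(Z)\leq0\quad\text{and}\quad\Omega(Z,Y)=0\text{ for all }Y\in\cY\qquad\Longrightarrow\qquad Z\in\cZ .
\end{equation}

\emph{Case (A).} Writing $Z_1=\tilde Z_1\circ\Lambda_v$, we have
\[
H(Z)=\gamma^{-1}\langle L\tilde Z_1,\tilde Z_1\rangle+\norm{Z_2+v\cdot\nabla Z_1}_2^2 .
\]
By non-degeneracy, a subspace on which $H\leq0$ has dimension at most $n_j+\dim\cZ$. The spaces
$V^\pm:=\Span\{Y_l^\pm\}$ have dimension $n_j$, and the sum $V^+\oplus V^-\oplus\cZ$ is direct. By
conservation, $H$ vanishes on $V^+\oplus\cZ$ and on $V^-\oplus\cZ$.

Let $Z$ be as in \eqref{eq:null}. Since $S''(\Phi)Y_l^\pm$ is a multiple of $JY_l^\pm$, the vector $Z$ is
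$H$-orthogonal to $V^\pm$. Thus $H\leq0$ on $(V^\pm\oplus\cZ)+\R Z$, which forces $Z\in V^\pm\oplus\cZ$ for
both signs. Hence $Z\in\cZ$. Likewise $H$ vanishes on $V\oplus\cZ$ and $V\supset V^-$, so $V=V^-$.

\emph{Case (B).} Here $\cZ=\Span\{i\Phi,\partial_1\Phi,\dots,\partial_d\Phi\}$. We use \cite[Lemma 8]{BGL}:
under \eqref{eq:stable}, $H$ is coercive on the vectors which are $L^2\times L^2$-orthogonal to $\cZ$ and to
$iJ\Phi$. The last condition reads $\Omega(Z,i\Phi)=0$. The linear form $\Omega(\cdot,i\Phi)$ is the
differential of the charge $\int\bq$ at $\Phi$, so it vanishes on $\cZ$. Subtracting from $Z$ its orthogonal
projection on $\cZ$, we obtain \eqref{eq:null}. If $Z\in V$, the conserved quantities $H(Z)$ and
$\Omega(Z,i\Phi)$ vanish. Then $Z\in\cZ$ is stationary, so $Z=0$.

If \eqref{eq:coercivity} failed, there would be unit vectors $Z^k\rightharpoonup Z$ with
$\limsup H(Z^k)\leq0$, along which all the scalar products in \eqref{eq:coercivity} tend to zero. By
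\eqref{eq:H}, $H(Z)\leq0$, so $Z\in\cZ$ by \eqref{eq:null}. As $Z_1$ is orthogonal to the $\phi_l^0$, we get
$Z=0$. But then \eqref{eq:H} gives $\liminf H(Z^k)>0$, a contradiction.
\end{proof}

\section{Modulation theory}\label{sec:modulation}

Let $U$ be a solution with $\norm{U(t)-R(t)}_{\cH}\to0$. All statements below hold for $t\geq T_1$, with
$T_1$ large depending on $U$. For $Y\in\cY_j$, let $Y^z$ be the corresponding vector for the profile
$e^{z\cdot\Gamma_j}\varphi_j$. In case (A) it is built from the eigenfunction $e^{z\cdot\Gamma_j}\phi_{jl}$.

\begin{lemma}[Modulation]\label{lem:modulation}
There are $\mathcal C^1$ functions $z_j(t)$ such that, with
\[
\tilde R_j:=g_j(t)\Phi_j^{z_j(t)},\qquad \eps:=U-\sum_j\tilde R_j,\qquad \eta:=\norm\eps_{\cH},
\]
we have $(\eps_1,g_j(t)\phi^0_{jl})=0$ for all $j,l$, and
\begin{equation}\label{eq:mod}
|z|+\eta\leq C\norm{U-R}_{\cH},\qquad |\dot z|\leq C\eta .
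\end{equation}
Let $a(t)$ be the vector with entries $a_Y:=\Omega(\eps,g_j(t)Y^{z_j})$, for $1\leq j\leq N$ and
$Y\in\cY_j$. In case (A) there is $\nu>0$ such that
\begin{equation}\label{eq:a}
|a(t)|^2\leq C\int_{T_1}^\infty e^{-\nu|t-s|}\eta(s)^{2+2\theta}\,ds+Ce^{-\nu t}.
\end{equation}
\end{lemma}

\begin{proof}
The orthogonality conditions hold for $z=0$ and $U=R$. Their differential in $z$ at this point is, up to sign
and exponentially small terms, block diagonal, and its blocks are the Gram matrices of the families
$(\phi^0_{jl})_l$. The implicit function theorem applies uniformly for large $t$. It gives $z$ and the first
bound in \eqref{eq:mod}. As $u$ is $\mathcal C^1$ with values in $L^2$, the function $z$ is $\mathcal C^1$.

Let $\tilde\cR_k$ be the first component of $\tilde R_k$. In $L^2\times H^{-1}$,
\begin{equation}\label{eq:eps}
\partial_t\eps=\Big(\eps_2,\ \Delta\eps_1-m\eps_1+f(u)-\sum_kf(\tilde\cR_k)\Big)
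-\sum_kg_k(t)\,\dot z_k\cdot\partial_z\Phi_k^{z_k}.
\end{equation}
Differentiating the orthogonality conditions and using the first component of \eqref{eq:eps}, we get
$|\dot z|\leq C\eta$.

In case (A), take $Y=Y_{jl}^\pm$ and set $\lambda:=\pm\lambda_{jl}/\gamma_j$. For fixed $z$, both
$e^{\lambda t}g_j(t)Y^z$ and $g_j(t)\partial_z\Phi_j^z$ solve the equation linearized at $g_j(t)\Phi_j^z$.
Their symplectic product is constant in time, so $\Omega(\partial_z\Phi_j^z,Y^z)=0$. Hence \eqref{eq:eps}
gives
\[
\dot a_Y+\lambda a_Y=-\Big(f(u)-\sum_kf(\tilde\cR_k)-f'(\tilde\cR_j)\eps_1,\ g_j(t)Y_1^{z_j}\Big)
+O\big(|\dot z|\eta+e^{-ct}\big).
\]
For bounded $\zeta\in\mathbb C$ we have
$|f(\zeta+\eps_1)-f(\zeta)-f'(\zeta)\eps_1|\leq C(|\eps_1|^{1+\theta}+|\eps_1|^p)$. The function
$g_j(t)Y_1^{z_j}$ is bounded and exponentially localized at $v_jt$, so the other solitons contribute
$O(e^{-ct})$. Thus
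\[
|\dot a_Y+\lambda a_Y|\leq C(\eta^{1+\theta}+e^{-ct}).
\]
Integrate from $T_1$ if $\lambda>0$. If $\lambda<0$, integrate from $+\infty$, using that $a_Y$ is bounded.
The Cauchy-Schwarz inequality then gives \eqref{eq:a}.
\end{proof}

Fix $c_0>0$ such that the closed balls $B(v_j,2c_0)$ are disjoint and contained in $\{|\xi|<1-2c_0\}$. Fix a
smooth $\chi:\R^d\to[0,1]$ supported in the unit ball and equal to $1$ on $B(0,\frac12)$. For
$1\leq\ell\leq c_0t$ we set
\[
y_j:=x-v_jt,\qquad \be_0:=\tfrac12\big(|\eps_2|^2+|\nabla\eps_1|^2+m|\eps_1|^2\big),\qquad
\cE_\ell:=|a|^2+\eta^{2+\theta}+\ell^{-1}\eta^2+e^{-c\ell},
\]
where $c>0$ is small. We will often use the following consequence of \eqref{eq:decay} and of the Sobolev
inequality. In the \emph{outer region}, where $|y_j|\geq\ell/2$ for all $j$, one may drop $F(u)$ and replace
$U$ by $\eps$ in any of the densities in \eqref{eq:laws}--\eqref{eq:lagr}. The error in $L^1$ is
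$O(\eta^{2+\theta}+e^{-c\ell})$.

\begin{lemma}[Localized Coercivity]\label{lem:local}
Let $1\leq\ell\leq c_0t$, and let $(\alpha,b,\mu):\R^d\to\R\times\R^d\times\R$ be measurable with
\[
\alpha\leq2\max_j\gamma_j^2,\qquad \mathfrak m:=\alpha-\big(|b|^2+\mu^2/m\big)^{1/2}\geq0 .
\]
Assume that $(\alpha,b,\mu)=\alpha_j(1,v_j,\omega_j/\gamma_j)$ on $\{|y_j|\leq\ell\}$, for some constants
$\alpha_j\geq1$. Then
\[
\cF[\alpha,b,\mu]:=\int(\alpha\be-b\cdot\bp+\mu\bq)\,dx-\sum_j\alpha_jS_j(\Phi_j)
\]
satisfies
\[
|\cF|\leq C(\eta^2+e^{-c\ell}),\qquad \cF\geq c\int\mathfrak m\,\be_0-C\cE_\ell ,
\]
with constants depending only on the solitons.
\end{lemma}

\begin{proof}
Let $\chi_j:=\chi(y_j/\ell)$, and split the integral using $1=\sum_j\chi_j^2+(1-\sum_j\chi_j^2)$. The last
piece lives in the outer region. By the pointwise Cauchy-Schwarz inequality it is at least
$\int(1-\sum\chi_j^2)\,\mathfrak m\,\be_0-C\cE_\ell$. It is also $O(\eta^2+e^{-c\ell})$.

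In the $j$-th piece we expand the density of $S_j$ at $\tilde R_j$. Up to $O(e^{-c\ell})$, we may discard the
other solitons, and remove $\chi_j^2$ from the terms of order zero and one. These two terms then become
$S_j(\tilde R_j)=S_j(\Phi_j)$ and $S_j'(\tilde R_j)\eps=0$. The Taylor remainder of $F$ is
$O(|\eps_1|^{2+\theta}+|\eps_1|^{p+1})$. Moving $\chi_j$ inside the derivatives in the quadratic term costs
$O(\ell^{-1}\eta^2)$. So the $j$-th piece equals
\[
\alpha_jS_j(\Phi_j)+\frac{\alpha_j}2\big\langle S_j''(\tilde R_j)\chi_j\eps,\chi_j\eps\big\rangle
+O\big(\eta^{2+\theta}+\ell^{-1}\eta^2+e^{-c\ell}\big).
\]
This proves the upper bound. By continuity, for small $z$ the inequality \eqref{eq:coercivity} remains true
with $S_j''(\Phi_j^z)$ and $Y^z$ in place of $H_j$ and $Y$. Apply it to $Z=g_j(-t)(\chi_j\eps)$. The scalar
products are $a_Y+O(e^{-c\ell})$ and $O(e^{-c\ell})$. Hence the quadratic term is at least
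$c\int\chi_j^2\be_0-C\cE_\ell$. As $\mathfrak m$ is bounded, the lower bound follows.
\end{proof}

\section{Decay estimates}\label{sec:decay}

This section proves Theorem~\ref{thm:3}. Its core is the next proposition.

\begin{proposition}[Rapid Decay]\label{prop:rapid}
In case (A), $\eta(t)=O(t^{-k})$ for every $k$.
\end{proposition}

\subsection{From polynomial to exponential decay}

We first deduce the theorem from the proposition. The functional used here is a localized action of the kind
used in \cite{BGL,MM06}.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The value of $n$ is given by Lemma~\ref{lem:coercivity}. In view of Theorem~\ref{thm:2}, it is enough to show
in both cases that $U\in\cM$. Let $\chi_j:=\chi(y_j/(c_0t))$ and $\ell:=c_0t/2$. The derivatives of $\chi_j$
are $O(1/t)$ and are supported in the outer region. So \eqref{eq:laws} gives
\begin{equation}\label{eq:almost}
\Big|\frac d{dt}\int\chi_j\bp\Big|+\Big|\frac d{dt}\int\chi_j\bq\Big|\leq\frac Ct\eta^2+Ce^{-ct}.
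\end{equation}
Apply Lemma~\ref{lem:local} to $(1,\sum\chi_jv_j,\sum\chi_j\omega_j/\gamma_j)$, for which $\mathfrak m\geq c$.
The functional $\cF$ tends to zero, and by conservation of energy its derivative is bounded as in
\eqref{eq:almost}. Therefore
\[
\eta(t)^2\leq C\int_t^\infty\eta(s)^2\frac{ds}s+C|a(t)|^2+Ce^{-ct}.
\]
In case (A) we insert \eqref{eq:a}. In case (B), $\int\chi_j\bq$ equals the charge of $\Phi_j$ plus
$a_{i\Phi_j}+O(\eta^2+e^{-ct})$. Then \eqref{eq:almost} gives
$|a|\leq C(\eta^2+\int_t^\infty\eta^2\frac{ds}s+e^{-ct})$, and we use that $|a|^2=o(|a|)$. In both cases we
obtain, for some $\nu>0$,
\begin{equation}\label{eq:gronwall}
\eta(t)^2\leq C_1\int_t^\infty\eta(s)^2\frac{ds}s
+C\int_{T_1}^\infty e^{-\nu|t-s|}\eta(s)^{2+2\theta}ds+Ce^{-\nu t},
\end{equation}
where $C_1$ depends only on the solitons.

Set $M:=4C_1$. We have $\eta^2=O(t^{-M})$, by Proposition~\ref{prop:rapid} in case (A) and by assumption in
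case (B). For $S\geq T_2\geq\max(T_1,2M/\nu)$, let $\varpi(t):=e^{\nu t/2}$ if $t\leq S$, and
$\varpi(t):=e^{\nu S/2}(t/S)^M$ if $t\geq S$. Then $M/t\leq\varpi'/\varpi\leq\nu/2$ on $[T_2,\infty)$, and
$B_S:=\sup_{t\geq T_2}\varpi\eta^2$ is finite. Multiplying \eqref{eq:gronwall} by $\varpi(t)$ gives
\[
B_S\leq\tfrac14B_S+C\Big(\sup_{t\geq T_2}\eta^{2\theta}\Big)B_S+C(T_2).
\]
For $T_2$ large, $B_S$ is thus bounded independently of $S$. Letting $S\to\infty$ yields
$\eta=O(e^{-\nu t/4})$. Since $z\to0$ and $|\dot z|\leq C\eta$, the same bound holds for $z$. Hence
$U\in\cM$.
\end{proof}

It remains to prove Proposition~\ref{prop:rapid}. From now on we are in case (A), so $\omega_j=0$. We take
$\ell=\sqrt t$ and write $\cE:=\cE_{\sqrt t}$.

We need slowly decaying cutoffs. Let $\delta\in(0,\theta]$ be small, depending only on the solitons. Let
$\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
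\[
h(s):=\exp\Big(-\delta\int_0^s\vartheta(s')\frac{ds'}{s'}\Big),\qquad
\psi_j:=h\Big(\frac{|y_j|}{\sqrt t}\Big)\chi\Big(\frac{y_j}{c_0t}\Big),\qquad \psi:=\sum_j\psi_j .
\]
The $\psi_j$ have disjoint supports, and $\psi_j=1$ for $|y_j|\leq\sqrt t$. From $|sh'|\leq\delta h$ and
$h(s)\leq2s^{-\delta}$ we get, with $C$ independent of $\delta$,
\begin{equation}\label{eq:psi}
|y_j||\nabla_{t,x}\psi_j|\leq C\big(\delta\psi_j+t^{-\delta/2}\big),\qquad
|\nabla_{t,x}\psi_j|\leq Ct^{-1/2},\qquad |y_j|\psi_j\leq Ct^{1-\delta/2}.
\end{equation}

\subsection{The center of energy}

\begin{lemma}[Integrability]\label{lem:integrable}
The functions $\eta^2$ and $\cE$ are integrable on $[T_1,\infty)$.
\end{lemma}

\begin{proof}
Multiply the first law in \eqref{eq:laws}, written for $R_j$, by $x$ and integrate. This shows that the
momentum of $R_j$ is $v_jE(\Phi_j)$. Hence $E(\Phi_j)=\gamma_j^2S_j(\Phi_j)$. Since the energy is conserved and
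$U-R\to0$,
\begin{equation}\label{eq:energy}
\int\be=\sum_j\gamma_j^2S_j(\Phi_j).
\end{equation}
Define
\[
\tau:=t-\sum_j\gamma_j^2\psi_j\,v_j\cdot y_j,\qquad \mathcal I(t):=\int(\tau-t)\,\be\,dx .
\]
Near the $j$-th soliton, $\tau$ is $\gamma_j$ times the proper time of that soliton. By \eqref{eq:psi},
\[
(\partial_t\tau,-\nabla\tau)=(1-\psi)(1,0)+\sum_j\psi_j\gamma_j^2(1,v_j)+O(\delta+t^{-\delta/2}),
\]
and the error vanishes where $|y_j|\leq\sqrt t$. As $\gamma_j^2(1-|v_j|)\geq\frac12$, the weights
$(\partial_t\tau,-\nabla\tau,0)$ satisfy the assumptions of Lemma~\ref{lem:local}, with $\alpha_j=\gamma_j^2$
and $\mathfrak m\geq\frac14$. By \eqref{eq:laws} and \eqref{eq:energy},
\[
\mathcal I'=\int(\partial_t\tau\,\be+\nabla\tau\cdot\bp)-\int\be
=\cF[\partial_t\tau,-\nabla\tau,0]\geq c\eta^2-C\cE .
\]
On the other hand, the $z_j$ are bounded, so
$|\be|\leq C(\sum_ke^{-c|y_k|}+\be_0+|\eps_1|^{p+1})$. Together with \eqref{eq:psi} this gives
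$|\mathcal I|\leq C+Ct^{1-\delta/2}\eta^2$.

Suppose that $I(t):=\int_{T_1}^t\eta^2$ tends to infinity. By \eqref{eq:a} and Fubini's theorem,
\begin{equation}\label{eq:a-int}
\int_{T_1}^t|a|^2\leq C+C\int_{T_1}^t\eta^{2+2\theta}.
\end{equation}
Since $\eta\to0$, it follows that $\int_{T_1}^t\cE=o(I(t))$. Integrating the lower bound on $\mathcal I'$, we
find $I\leq Ct^{1-\delta/2}I'$ for large $t$. Then $I(t)\geq c\exp(ct^{\delta/2})$, which contradicts
$I(t)\leq Ct$. So $\eta^2$ is integrable, and by \eqref{eq:a-int} so is $\cE$.
\end{proof}

\subsection{The dilation identity}

Let $\eta_{\rm in}(t)^2:=\int_{|x|\leq(1-c_0)t}\be_0\,dx$.

\begin{lemma}[Almost Monotonicity]\label{lem:dilation}
For $T\geq T_1$,
\begin{equation}\label{eq:inner}
\eta_{\rm in}(T)^2\leq C\cE(T)+\frac CT\int_T^\infty\big(\cE+T^{-\delta/2}\eta^2\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For
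$t\geq T$ set
\[
\zeta:=\zeta_0\Big(\frac{t-|x|}{c_0T}\Big),\qquad
b:=x-\sum_j\psi_jy_j=(1-\psi)x+t\sum_j\psi_jv_j .
\]
The function $\zeta$ is supported in $\{|x|\leq t\}$, where $|b|\leq t$. It equals $1$ on
$\{|x|\leq(1-c_0)t\}$. This set contains the support of $\psi$, and $|b|\leq(1-c_0)t$ on it. Define
\[
\cG(t):=\int\zeta\,(t\be-b\cdot\bp)-t\sum_jS_j(\Phi_j)+\frac{d-1}2\int\zeta(1-\psi)\Re(\bar uu_t).
\]

\emph{Step 1: Size of $\cG$.} We have $\cG=t\,\cF[\zeta,\zeta b/t,0]+O(\eta^2+e^{-c\sqrt t})$. So
Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:G-size}
\cG(T)\geq cT\eta_{\rm in}(T)^2-CT\cE(T),\qquad |\cG(t)|\leq Ct\big(\eta^2+e^{-c\sqrt t}\big).
\end{equation}
By Lemma~\ref{lem:integrable}, $\liminf_{t\to\infty}t\eta^2=0$. Hence $\liminf_{t\to\infty}|\cG(t)|=0$.

\emph{Step 2: Variation of $\cG$.} By \eqref{eq:laws},
\begin{multline*}
\partial_t(t\be-b\cdot\bp)+\Div(t\bp-\Theta b)\\
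=\sum_j\psi_j(\be-v_j\cdot\bp)+(1-\psi)(\be-\tr\Theta)
+\sum_jy_j\cdot\big(\partial_t\psi_j\,\bp+\Theta\nabla\psi_j\big).
\end{multline*}
Moreover $\be-\tr\Theta=m|u|^2-2F(u)-(d-1)\mathcal L$. By \eqref{eq:lagr}, the last term of $\cG$ cancels the
contribution of $\mathcal L$. Thus $\cG'=\cG_1+\dots+\cG_5$, where
\begin{align*}
\cG_1&:=\sum_j\int\psi_j(\be-v_j\cdot\bp)-\sum_jS_j(\Phi_j),\\
\cG_2&:=\sum_j\int y_j\cdot\big(\partial_t\psi_j\,\bp+\Theta\nabla\psi_j\big),\\
\cG_3&:=\int\zeta(1-\psi)\Big(m|u|^2+\big(\tfrac{(d-1)(p-1)}2-2\big)F(u)\Big),\\
\cG_4&:=\int\partial_t\zeta\,(t\be-b\cdot\bp)+\nabla\zeta\cdot(t\bp-\Theta b),\\
\cG_5&:=\frac{d-1}2\int\partial_t[\zeta(1-\psi)]\Re(\bar uu_t)-\nabla[\zeta(1-\psi)]\cdot\Re(\bar u\nabla u).
\end{align*}
Lemma~\ref{lem:local}, applied to $(\psi,\sum\psi_jv_j,0)$, gives $\cG_1\geq c\int\psi\,\be_0-C\cE$, with $c$
independent of $\delta$. The other four integrands live in the outer region. By \eqref{eq:psi},
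\[
|\cG_2|\leq C\delta\int\psi\,\be_0+Ct^{-\delta/2}\eta^2+C\cE .
\]
For small $\delta$, the first term on the right is absorbed by $\cG_1$. Next, $\cG_3\geq-C\cE$ and
$|\cG_5|\leq C(T^{-1}\eta^2+\cE)$.

On the support of $\nabla_{t,x}\zeta$ we have $b=x$, $\nabla\zeta=-\frac x{|x|}\partial_t\zeta$ and
$0\leq t-|x|\leq c_0T$. Write $u_r$ for the radial derivative. The integrand of $\cG_4$ equals
\[
\partial_t\zeta\,\Big[\frac{t+|x|}2\,|u_t+u_r|^2
+(t-|x|)\Big(\frac{|\nabla u|^2-|u_r|^2+m|u|^2}2-F(u)\Big)\Big].
\]
As $\partial_t\zeta\geq0$ and $(t-|x|)\partial_t\zeta\leq C$, we get $\cG_4\geq-C\cE$. Altogether,
\[
\cG'\geq-C\big(\cE+T^{-\delta/2}\eta^2\big)\qquad\text{on }[T,\infty).
\]
Integrate from $T$ up to a sequence of times along which $\cG\to0$. With \eqref{eq:G-size}, this gives
\eqref{eq:inner}.
\end{proof}

\subsection{Bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:rapid}]
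We first recover the part of $\eps$ near and outside the light cone. Let $\chi_{\rm out}:\R^d\to[0,1]$ be
smooth, equal to $0$ for $|\xi|\leq1-2c_0$ and to $1$ for $|\xi|\geq1-c_0$. The quantity
$\int\chi_{\rm out}(x/t)\,\be$ tends to zero. By \eqref{eq:laws} and conservation of energy, its derivative is
$O((\eta_{\rm in}^2+\cE)/t)$. Hence
\[
\eta(T)^2\leq C\eta_{\rm in}(T)^2+C\cE(T)+C\int_T^\infty(\eta_{\rm in}^2+\cE)\frac{dt}t .
\]
Inserting \eqref{eq:inner}, we obtain
\begin{equation}\label{eq:star}
\eta(T)^2\leq C\cE(T)+\frac CT\int_T^\infty\big(\cE+T^{-\delta/2}\eta^2\big)\,dt .
\end{equation}

Let $\bar\eta(T):=\sup_{t\geq T}\eta(t)$. By \eqref{eq:a},
$\cE(t)\leq o(1)\,\bar\eta(t/2)^2+Ce^{-c\sqrt t}$. The integral in \eqref{eq:star} is bounded, by
Lemma~\ref{lem:integrable}. So $\bar\eta(T)^2\leq\frac14\bar\eta(T/2)^2+C/T$ for large $T$, and by iteration
$T\bar\eta(T)^2$ is bounded. Thus the bounds
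\begin{equation}\label{eq:induction}
\eta(T)^2=O(T^{-k}),\qquad \int_T^\infty\eta^2\,dt=O(T^{1-k})
\end{equation}
hold for $k=1$. If they hold for some $k\geq1$, then \eqref{eq:a} gives $\cE(t)=O(t^{-k-\theta/2})$. As
$\delta\leq\theta$, \eqref{eq:star} then shows that \eqref{eq:induction} holds with $k+\delta/2$ in place of
$k$. By induction it holds for every $k$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}[Interaction Estimates]\label{lem:interaction}
Let $G=f(\cR)-\sum_jf(\cR_j)$.
\begin{itemize}
\item[(i)] For every $\beta<\sigma$, $\norm{G(t)}_2=O(e^{-\beta t})$.
\item[(ii)] Assume that the $\varphi_j$ are ground states, and let $\beta>\sigma$. There are $\xi\in\R^d$ and,
for large $t$, smooth functions $\chi_t$ supported in the unit ball of $\R^{1+d}$ centered at $(t,t\xi)$, such
that $\norm{\chi_t}_{\mathcal C^2}\leq1$ and $e^{\beta t}|\iint G\chi_t|\to\infty$.
\end{itemize}
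\end{lemma}

\begin{proof}
(i) If $|z_1|\geq|z_2|\geq\dots\geq|z_N|$, the mean value theorem gives
\[
\Big|f\Big(\sum_jz_j\Big)-\sum_jf(z_j)\Big|\leq C|z_1|^{p-1}|z_2| .
\]
By \eqref{eq:decay}, $|\cR_j(t,t\xi)|\leq C_\delta e^{-(1-\delta)t\rho_j(\xi)}$ for every
$\delta\in(0,\frac12)$. The largest and second largest of the $|\cR_j|$ therefore obey the same bound with
$\rho_{(1)}$ and $\rho_{(2)}$. Hence
\[
|G(t,t\xi)|\leq C_\delta e^{-(1-\delta)t\rho(\xi)}\leq C_\delta e^{-(1-2\delta)\sigma t}e^{-\delta\rho(\xi)}
\qquad(t\geq1).
\]
Since $\rho$ grows linearly at infinity, $\norm{G(t)}_2\leq C_\delta t^{d/2}e^{-(1-2\delta)\sigma t}$. This
proves (i).

(ii) For $j\neq k$, the polynomial $\rho_j^2-\rho_k^2$ does not vanish at $v_j$, so its zero set has empty
interior. As $\rho$ is continuous, we can choose $\xi$ such that $\rho(\xi)<\beta$ and, after relabeling,
$0<\rho_1(\xi)<\dots<\rho_N(\xi)$. We omit the argument $\xi$. By \eqref{eq:decay} and \eqref{eq:lower},
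uniformly on the unit ball centered at $(t,t\xi)$,
\[
|\cR_j|=e^{-\rho_jt+o(t)},\qquad |\nabla_{t,x}\cR_j|\leq e^{-\rho_jt+o(t)} .
\]
Let $G_0:=f'(\cR_1)\cR_2$. Expanding $f$ at $\cR_1$, we find
\[
|G-G_0|\leq C\Big(|\cR_1|^{p-2}|\cR_2|^2+|\cR_1|^{p-1}\sum_{k\geq3}|\cR_k|+|\cR_2|^p\Big)
\leq Ce^{-(\rho+c)t}
\]
for some $c>0$. Also $|G_0|=e^{-\rho t+o(t)}$ and $|\nabla_{t,x}G_0|\leq e^{-\rho t+o(t)}$. So there is a
radius $r_t=e^{-o(t)}\leq1$ such that
\[
|G-G_0(t,t\xi)|\leq\tfrac12|G_0(t,t\xi)|
\]
on the ball of radius $r_t$ centered at $(t,t\xi)$. Fix a smooth nonzero $\chi_0\geq0$ supported in the unit
ball, with $\norm{\chi_0}_{\mathcal C^2}\leq1$, and set $\chi_t:=r_t^2\chi_0\big((\cdot-(t,t\xi))/r_t\big)$.
Then
\[
\Big|\iint G\chi_t\Big|\geq c\,r_t^{d+3}|G_0(t,t\xi)|=e^{-\rho t+o(t)} .
\]
Since $\rho<\beta$, this proves (ii).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGL} J.~Bellazzini, M.~Ghimenti and S.~Le Coz, \emph{Multi-solitary waves for the nonlinear
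Klein-Gordon equation}, Comm. Partial Differential Equations 39 (2014). Numbering as in arXiv:1302.3814.

\bibitem{BL} H.~Berestycki and P.-L.~Lions, \emph{Nonlinear scalar field equations I, II}, Arch. Rational
Mech. Anal. 82 (1983).

\bibitem{Br} P.~Brenner, \emph{On space-time means and everywhere defined scattering operators for nonlinear
Klein-Gordon equations}, Math. Z. 186 (1984).

\bibitem{Ca} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math.
Soc., 2003.

\bibitem{CGNT} S.-M.~Chang, S.~Gustafson, K.~Nakanishi and T.-P.~Tsai, \emph{Spectra of linearized operators
for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007).

\bibitem{CJdich} G.~Chen and J.~Jendrej, \emph{Lyapunov-type characterisation of exponential dichotomies with
applications to the heat and Klein-Gordon equations}, arXiv:1812.07322.

\bibitem{CJkink} G.~Chen and J.~Jendrej, \emph{Kink networks for scalar fields in dimension $1+1$},
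arXiv:2109.14342.

\bibitem{CJ} G.~Chen and J.~Jendrej, \emph{Asymptotic stability and classification of multi-solitons for
Klein-Gordon equations}, arXiv:2301.10279.

\bibitem{Co} V.~Combet, \emph{Multi-soliton solutions for the supercritical gKdV equations}, Comm. Partial
Differential Equations 36 (2011).

\bibitem{CF} R.~C\^ote and X.~Friederich, \emph{On smoothness and uniqueness of multi-solitons of the
non-linear Schr\"odinger equations}, Comm. Partial Differential Equations 46 (2021).

\bibitem{CL} R.~C\^ote and S.~Le Coz, \emph{High-speed excited multi-solitons in nonlinear Schr\"odinger
equations}, J. Math. Pures Appl. 96 (2011).

\bibitem{CMa} R.~C\^ote and Y.~Martel, \emph{Multi-travelling waves for the nonlinear Klein-Gordon equation},
Trans. Amer. Math. Soc. 370 (2018). Corrected version: arXiv:1612.02625.

\bibitem{CMM} R.~C\^ote, Y.~Martel and F.~Merle, \emph{Construction of multi-soliton solutions for the
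$L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. 27 (2011).

\bibitem{CMu} R.~C\^ote and C.~Mu\~noz, \emph{Multi-solitons for nonlinear Klein-Gordon equations}, Forum Math.
Sigma 2 (2014).

\bibitem{Fr} X.~Friederich, \emph{On existence and uniqueness of asymptotic $N$-soliton-like solutions of the
nonlinear Klein-Gordon equation}, arXiv:2106.01106.

\bibitem{GV85} J.~Ginibre and G.~Velo, \emph{The global Cauchy problem for the nonlinear Klein-Gordon
equation}, Math. Z. 189 (1985).

\bibitem{GV95} J.~Ginibre and G.~Velo, \emph{Generalized Strichartz inequalities for the wave equation},
J. Funct. Anal. 133 (1995).

\bibitem{GSS} M.~Grillakis, J.~Shatah and W.~Strauss, \emph{Stability theory of solitary waves in the presence
of symmetry I}, J. Funct. Anal. 74 (1987).

\bibitem{Kw} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch.
Rational Mech. Anal. 105 (1989).

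\bibitem{LLT} S.~Le Coz, D.~Li and T.-P.~Tsai, \emph{Fast-moving finite and infinite trains of solitons for
nonlinear Schr\"odinger equations}, arXiv:1304.3049.

\bibitem{Ma} Y.~Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized
Korteweg-de Vries equations}, Amer. J. Math. 127 (2005).

\bibitem{MM06} Y.~Martel and F.~Merle, \emph{Multi solitary waves for nonlinear Schr\"odinger equations}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).

\bibitem{MM16} Y.~Martel and F.~Merle, \emph{Construction of multi-solitons for the energy-critical wave
equation in dimension 5}, Arch. Ration. Mech. Anal. 222 (2016).

\bibitem{MM26} Y.~Martel and F.~Merle, \emph{Classification of multi-solitons in one sense of time for the 5D
energy-critical wave equation}, arXiv:2609.09967.

\bibitem{Me} F.~Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger
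equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990).

\bibitem{Sh} J.~Shatah, \emph{Stable standing waves of nonlinear Klein-Gordon equations}, Comm. Math. Phys. 91
(1983).

\bibitem{ShSt} J.~Shatah and W.~Strauss, \emph{Instability of nonlinear bound states}, Comm. Math. Phys. 100
(1985).

\bibitem{St} D.~M.~A.~Stuart, \emph{Modulational approach to stability of non-topological solitons in
semilinear wave equations}, J. Math. Pures Appl. 80 (2001).

\bibitem{Vi} I.~Vidav, \emph{Spectra of perturbed semigroups with applications to transport theory}, J. Math.
Anal. Appl. 30 (1970).

\bibitem{Ya} K.~Yajima, \emph{A multi-channel scattering theory for some time dependent Hamiltonians, charge
transfer problem}, Comm. Math. Phys. 75 (1980).

\end{thebibliography}

\end{document}
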